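\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[No approximation converges to Moreau's rule]{No approximation method converges to Moreau's rule in every convex polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the free motion of a material point in a convex polyhedron, with Moreau's rule for anelastic impacts. This motion exists and is unique. We prove that it can decide, in unit time, any statement of first order arithmetic. Consequently the position at time $1$ is in general neither a pointwise limit of continuous functions of the data nor the limit of an algorithm, and no fixed number of successive limits is enough. Every penalty method, compliant model or numerical scheme which is continuous in the data and in the constraints fails, in some polyhedron, on a set of initial data of positive measure.

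The only obstruction is the accumulation of impacts. When they are finitely many, the over-damped penalty approximation of Paoli and Schatzman converges in any dimension, even if they take place at corners.
\end{abstract}

\maketitle

\section{Introduction}

At a frictionless anelastic impact, Moreau's rule \cite{Mo} replaces the incoming velocity by its projection onto the tangent cone to the set of constraints. One usually justifies such a rule, and computes with it, by passing to the limit in regular problems: the walls are replaced by stiff springs and dampers, or time is discretized.

For a convex set with smooth boundary, the convergence of a damped penalty approximation is due to Paoli and Schatzman \cite{PS93}. In \cite{PS01} they obtained Moreau's rule in a plane angle as the limit of an over-damped penalty, provided that the first impact is away from the vertex, and they conjectured that the same holds in higher dimension; see also \cite{PS02}. Time discretizations are treated in \cite{MM} for one constraint and in \cite{Pa05} for several. In the latter work the impact law is identified under a condition on the angles which ensures continuous dependence on the data, a property which fails at obtuse corners \cite{Ba,Pa04}. Convergence without any condition on the angles is asserted in \cite{BL,BV}.

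Discontinuous dependence does not by itself prevent convergence, since a discontinuous function may well be a pointwise limit of continuous ones. To our knowledge, it has remained open whether some approximation converges to Moreau's motion in every convex polyhedron.

We show here that none does, already without exterior forces, although the limiting problem then has exactly one solution. The result does not depend on the form of the approximation. It comes from the fact that nested accumulations of impacts can evaluate any number of quantifiers over the integers. In the opposite direction, we prove the higher dimensional conjecture of \cite{PS01} for all free motions in polyhedra which have finitely many impacts, with no restriction on where these take place.

The use of nested accumulations of events to climb the arithmetical hierarchy is an idea of Asarin and Maler \cite{AM}, pursued by Bournez \cite{Bo}, for systems whose velocity is prescribed freely on each cell of a partition. Undecidability in infinite time is known for particles among non convex obstacles \cite{Moore,MR} and for the Skorokhod problem with oblique reflection \cite{GK}. Counting successive limits is the point of view of \cite{BCHNS}, and its relation to Baire classes is discussed in \cite{So}. What is new here is the realization by Moreau's rule, where the domain is convex, the reactions are normal, and every impact destroys energy.

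\section{The problem and the mathematical strategy}\label{sec:problem}

A \emph{polyhedron} is a set
\[
K=\{u\in\R^d: g_i(u)=a_i\cdot u-b_i\ge 0 \text{ for all } i\}
\]
with non empty interior, defined by finitely many constraints with $a_i\ne0$. We write $T_K(u)$ and $N_K(u)$ for its tangent and normal cones, and $P_K$ for the projection onto $K$. The data $(u_0,v_0)$ are \emph{admissible} if $u_0\in K$ and $v_0\in T_K(u_0)$. A \emph{motion} is a locally Lipschitz path $u:[0,\infty)\to K$ whose right derivative $v$ is right continuous, has locally bounded variation, and satisfies
\begin{equation}\label{moreau}
-dv\in N_K(u),\qquad v(t)=P_{T_K(u(t))}\,v(t-0)\quad\text{for all } t>0.
\end{equation}
The inclusion means that the density of $-dv$ with respect to $|dv|$ belongs to $N_K(u(t))$. An \emph{impact} is a jump of $v$. For all admissible data there is exactly one motion with $u(0)=u_0$ and $v(0)=v_0$ (Proposition \ref{prop:motion}).

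Let $r(u)=|u-P_Ku|$, let $n(u)=(u-P_Ku)/r(u)$ outside $K$, and let $n(u)=0$ in $K$. For a fixed $\alpha>1$, the penalty approximation of \cite{PS01} is
\begin{equation}\label{penalty}
\ddot u_k+\bigl(2\alpha\sqrt k\,\dot u_k\cdot n(u_k)+k\,r(u_k)\bigr)n(u_k)=0,\qquad u_k(0)=u_0,\quad \dot u_k(0)=v_0.
\end{equation}
It has a unique solution, which depends continuously on the data and on the coefficients of $K$ (Proposition \ref{prop:penalty}).

A set $S\subset\R_+^s$ is \emph{arithmetical} if it is defined by a formula built from inequalities $F(x,m)>0$, where $F$ is a polynomial with integer coefficients, by means of the logical connectives and of quantifiers on variables $m_i\in\N=\{0,1,\dots\}$. The set of non negative irrational numbers is an example. By G\"odel's theorem, any computable relation between integers may be used in such a formula \cite{Ro}.

Our main result is the following.

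\begin{theorem}\label{thm:main}
Let $S\subset\R_+^s$ be arithmetical. There exist a polyhedral cone $K$ with rational coefficients, in some $\R^d$, and polynomial maps $u_0,v_0:\R^s\to\R^d$ with rational coefficients, such that for all $x\in\R^s_+$ the data $(u_0(x),v_0(x))$ are admissible and the corresponding motion satisfies
\[
|u(1)|\ge1\quad\text{if } x\in S,\qquad u(1)=0\quad\text{if } x\notin S.
\]
\end{theorem}

\begin{corollary}\label{cor:limits}
For every $N\ge1$ there is a rational polyhedral cone in which a representation
\begin{equation}\label{tower}
u(1)=\lim_{k_1\to\infty}\cdots\lim_{k_N\to\infty}U_{k_1,\dots,k_N}(u_0,v_0)
\end{equation}
is impossible in each of the following senses:
\begin{enumerate}
\item[(i)] for all admissible data, with continuous maps $U_{k_1,\dots,k_N}$;
\item[(ii)] for all rational admissible data, with rational vectors $U_{k_1,\dots,k_N}(u_0,v_0)$ computed by an algorithm from the indices and the data.
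\end{enumerate}
\end{corollary}

Part (i) covers compliant models, including those where stiffness, damping and time step are sent to their limits one after the other. Part (ii) covers discontinuous methods, such as those which detect active constraints or cut off small impacts.

The failure is not confined to exceptional initial data.

\begin{theorem}\label{thm:open}
There exist polyhedra $K_x$, $0\le x\le x_1$, with $x_1>0$, defined by a fixed number of constraints whose coefficients are continuous in $x$, a time $T$, and a non empty bounded open set $\Omega$ of data with positions interior to every $K_x$, such that for all data in $\Omega$ the motion in $K_x$ satisfies
\[
|u(T)|\ge1\quad\text{if $x$ is irrational},\qquad u(T)=0\quad\text{if $x$ is rational}.
\]
\end{theorem}

\begin{corollary}\label{cor:ae}
Let $U_k(K,u_0,v_0)$, $k\in\N$, be continuous with respect to the coefficients of $K$ and to the data. Then in one of the polyhedra $K_x$, the set of data for which $U_k$ does not converge to $u(T)$ has positive Lebesgue measure.
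\end{corollary}

This applies to \eqref{penalty}. Since the first impact takes place at a smooth point of the boundary for almost all data, the higher dimensional conjecture of \cite{PS01} does not hold in general. It also applies to the scheme $u^{j+1}=P_K(2u^j-u^{j-1})$, which is that of \cite{BL} in a polyhedron. As the motion is unique, the convergence theorem stated there cannot hold in full generality.

Finally, accumulations of impacts are necessary for all these phenomena.

\begin{theorem}\label{thm:finite}
Let $K$ be any polyhedron and let the data be admissible. If the motion $u$ has finitely many impacts on $[0,T]$, then the solution of \eqref{penalty} satisfies $\max_{[0,T]}|u_k-u|=O(k^{-1/2})$.
\end{theorem}

Let us describe the method. We build mechanical devices which return to rest at the vertex of a cone, except for one coordinate $z$, which is set in motion if and only if the data have a given property. In Section \ref{sec:negation} we obtain a device which tests the sign of a linear form, and we show how to negate the answer of a device. The negation has to detect an arbitrarily small displacement and then erase it; this is done by an exact hit at an obtuse corner. In Section \ref{sec:search} we show how to reload a device infinitely many times in finite time, with a new input each time. This gives an existential quantifier, and it is the main step. Theorems \ref{thm:main} and \ref{thm:open} and their corollaries follow in Section \ref{sec:none}. Section \ref{sec:finite}, on the penalty approximation, is independent of the construction.

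\section{The free motion in a polyhedron}

The well-posedness of \eqref{moreau} is contained in \cite{Ba} when the active constraints are independent. In the absence of forces there is a short direct proof.

\begin{proposition}\label{prop:motion}
For all admissible data there is a unique motion. A continuous path $u$ in $K$ is a motion if and only if
\begin{enumerate}
\item[(a)] $u$ is affine on a right neighborhood of each $t\ge0$, with velocity $v(t)$;
\item[(b)] for each $t>0$, $v(t-0)$ exists and $v(t)=P_{T_K(u(t))}v(t-0)$.
\end{enumerate}
The speed $|v|$ is non increasing. If $K$ is a cone and $e\in K$, then $e\cdot v$ is non decreasing.
\end{proposition}

\begin{proof}
Two paths which satisfy (a) and (b) and have the same data cannot have a first time of separation, so they coincide. Consider such a path on $[0,t_*)$, with $t_*<\infty$. Its speed is constant to the right of each time and does not jump upwards; hence it is non increasing, and $u$ has a limit $u_*$ at $t_*$. For $t$ near $t_*$ we have $N_K(u(t))\subset N_K(u_*)$. Therefore $e\cdot v$ is non decreasing near $t_*$ for each $e\in T_K(u_*)$. This cone spans $\R^d$, so $v$ has bounded variation near $t_*$ and has a limit. Since $K$ is a polyhedron, the path can be continued affinely with the velocity given by (b). Thus there is a global path satisfying (a) and (b).

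The times near which $v$ is not constant form a closed set whose points are isolated on the right. This set is countable, so $dv$ is purely atomic, and \eqref{moreau} follows from (b).

Conversely, let $u$ be a motion. At a point $t>0$ of continuity of $v$ we have $\pm v(t)\in T_K(u(t))$, so $v(t)$ is orthogonal to $N_K(u(t))$. At a jump, the speed decreases. From $d|v|^2=(v(t)+v(t-0))\cdot dv$ we infer that $|v|$ is non increasing. Fix $t_0$. For $t>t_0$ close to $t_0$ we have $N_K(u(t))\subset N_K(u(t_0))$, whence $v(t)\cdot v(t_0)\ge|v(t_0)|^2$. This forces $v(t)=v(t_0)$, which is (a). The last assertion holds because $e\in T_K(u)$ for all $u\in K$.
\end{proof}

It will be convenient to use a constant mass matrix $M$, that is, to replace the scalar product by $v\cdot Mv'$. Suppose that $K$ is a cone, and let $K^*$ be the set of vectors $R$ such that $R\cdot u\ge0$ on $K$. For a path in $K$ satisfying (a), Moreau's decomposition shows that the projection in (b) is equivalent to the following conditions on the \emph{impulse} $R=M(v(t)-v(t-0))$:
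\begin{equation}\label{impulse}
R\in K^*,\qquad R\cdot u(t)=0,\qquad R\cdot v(t)=0.
\end{equation}
These conditions are stable under addition of impulses. In a cone, the motions are invariant under dilations of space and of time. In general, a motion which stays in a smaller polyhedron is also a motion in that polyhedron.

\section{The comparator and the negation}\label{sec:negation}

Fix an integer $\nu$. An \emph{input} is a vector $X\in\R_+^\nu\setminus\{0\}$. We denote by $\|\cdot\|$ the $\ell^1$ norm, which is linear on non negative vectors.

A \emph{device} consists of the following rational objects:
\begin{itemize}
\item a polyhedral cone $C\subset\R^n_+$, a linear form $\ell$ and a symmetric positive definite matrix $M$, which define the cone
\[
K=\{(y,z): y\in C,\ z\ge0,\ z\ge\ell(y)\}
\]
and the kinetic energy $(\dot y\cdot M\dot y+\dot z^2)/2$;
\item two matrices $L_0,L_1$ such that $(L_0X,0)$ and $(L_1X,0)$ belong to $K$ for every input $X$;
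\item a time $T\ge1$.
\end{itemize}
A \emph{run} with input $X$ is a motion such that
\[
y(0)=L_0X,\quad \dot y(0)=(L_1-L_0)X,\quad z(0)\ge0,\quad \dot z(0)\ge0.
\]
We require that \emph{in every run, $y(t)=0$ for $t\ge T$}. The run is \emph{clean} if $z(0)=\dot z(0)=0$. The device \emph{detects} a property $\varphi$ of inputs if, in the clean run, $\dot z(T)>0$ when $\varphi(X)$ is true, and $z\equiv0$ when it is false.

By convexity, every run is affine on $[0,1]$. Since $(0,1)\in K$, the velocity $\dot z$ is non decreasing. As the energy does not increase, there is a constant $c$ such that
\begin{equation}\label{bounds}
\|y\|+\|\dot y\|\le c\|X\|\ \text{ in every run},\qquad 0\le\dot z\le c\|X\|\ \text{ in clean runs}.
\end{equation}

We say that a coordinate \emph{falls} if it decreases at constant speed to $0$ and then stays there. For a unit mass constrained only to be non negative, this is the motion.

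\subsection{The comparator}

\begin{lemma}\label{lem:comparator}
Let $b,p,z$ be unit masses subject to $b,p,z\ge0$ and $z\ge p-b$. Let $3\le\tau\le5$, and take the initial data
\[
b=4,\quad\dot b=-1,\quad p=\tau/2,\quad\dot p=-1/2,\quad z\ge0,\quad\dot z\ge0.
\]
Then $b(t)\ge(4-t)^+$ for all $t$, and $b=p=0$ for $t\ge5$. If $z(0)=\dot z(0)=0$, then $z\equiv0$ when $\tau\le4$, and $z(t)=(t-8+\tau)^+/6$ when $\tau>4$.
\end{lemma}

\begin{proof}
Without the last constraint, $b=(4-t)^+$, $p=(\tau-t)^+/2$ and $z$ is affine. If this path satisfies $z\ge p-b$, it is the motion; this is the case when $\tau\le4$. Otherwise, since $p-b$ is non positive for $t\le3$ and non increasing for $t\ge4$, the wall $z=p-b$ is hit at a time $t_*\in[3,4)$, with $\dot z=\gamma<1/2$. Put $\mu=(1/2-\gamma)/3\le1/6$. After the impact,
\[
\dot b=-1+\mu,\qquad\dot p=-1/2-\mu,\qquad\dot z=\gamma+\mu.
\]
We have $p\ge b$ at $t_*$, and $b$ is still the faster of the two. Hence $b$ stops first. From then on $p-b$ does not increase, and $p$ falls to $0$ before time $\tau$. If $z(0)=\dot z(0)=0$, then $t_*=8-\tau$ and $\mu=1/6$.
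\end{proof}

\begin{corollary}\label{cor:sign}
For every rational linear form $\lambda$, some device detects the property $\lambda(X)>0$.
\end{corollary}

\begin{proof}
Choose a rational $\kappa>0$ such that $|\lambda(X)|\le\kappa\|X\|$. Multiply the lengths in Lemma \ref{lem:comparator} by $\kappa\|X\|$, and take $\tau=4+\lambda(X)/(\kappa\|X\|)$. The initial data of $y=(b,p)$ are linear in $X$, and $T=5$ is suitable.
\end{proof}

\subsection{The negation}

\begin{proposition}\label{prop:not}
If some device detects $\varphi$, then some device detects the negation of $\varphi$. It can be chosen so that, when $\varphi(X)$ is false, its clean run satisfies $z(t)\ge\|X\|$ for $t\ge T$.
\end{proposition}

\begin{proof}
Denote by $(y',\zeta)$ the variables of the given device, by $K'$ its cone and by $T'$ its time. We add five unit masses $a,b,p,q,z$. The constraints are
\[
(y',\zeta)\in K',\qquad a,b,p,q,z\ge0,\qquad \zeta\le a+b-q,\qquad z\ge p-b,
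\]
and the new variable $y$ is $(y',\zeta,a,b,p,q)$. We take $2T'$ as the unit of time and $\kappa\|X\|$ as the unit of length, where $\kappa\ge2$ is rational. By \eqref{bounds}, we can choose $\kappa$ so large that in these units the clean runs of the given device satisfy $0\le\dot\zeta\le1/10$. They also satisfy $y'=0$ for $t\ge1/2$.

We give to $(y',\zeta)$ the data of the clean run with input $X$, and we set
\[
a=1,\quad b=q=4,\quad p=5/2,\qquad \dot a=\dot b=\dot q=-1,\quad\dot p=-1/2.
\]
In the original units these data are linear in $X$. With $z=0$, the corresponding affine path is admissible up to the original time $1$. This defines $L_0$ and $L_1$. Let $z(0)\ge0$ and $\dot z(0)\ge0$ be arbitrary.

\emph{First case: $\varphi(X)$ is false.} Let $(y',\zeta)$ follow its clean run, so that $\zeta\equiv0$. Let $a$ and $q$ fall, and let $(b,p,z)$ move as in Lemma \ref{lem:comparator} with $\tau=5$. Since $b\ge q$, the constraint $\zeta\le a+b-q$ is satisfied, and we have found the motion. We have $y=0$ for $t\ge5$, and $z=(t-3)^+/6$ in the clean run.

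\emph{Second case: $\varphi(X)$ is true.} In the clean run of the given device, $\zeta(t)\le t/10$, and for $t\ge1/2$ the function $\zeta$ is affine with slope $\beta\in(0,1/10]$. Hence the wall $\zeta=a+b-q$ is reached at a time $t_*\in[10/11,1)$, when $a=\zeta=1-t_*>0$. Put $\mu=(1+\beta)/4$, so that $1/4<\mu\le11/40$. After the impact,
\[
\dot\zeta=-\frac{1-3\beta}4,\qquad \dot a=\dot b=-1+\mu,\qquad\dot q=-1-\mu.
\]
We claim that from then on $y'=0$, each of $\zeta,a,b,p,q$ falls, and $z$ stays affine. The impulses which stop these five coordinates satisfy \eqref{impulse}, so we only have to check the two oblique constraints.

The coordinate $a$ is faster than $\zeta$ and stops first. The speed of $\zeta$ is at least $7/40$, so $\zeta$ stops before time $2$, whereas $q$ stops after time $3$. Therefore $a+b-q-\zeta$, which vanishes together with its derivative just after $t_*$, does not decrease until $\zeta$ stops. Afterwards it equals $b-q\ge0$.

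For $t\le1$ we have $b\ge3>p$. For $1\le t\le5$ we have $b\ge\frac34(5-t)\ge p$, and later $p=0$. So $p\le b$ at all times, and the claim is proved. The last coordinate to stop is $b$, and it does so before time $6$. In the clean run $z\equiv0$.

The proposition follows, with $T=12T'$.
\end{proof}

\section{An infinite search in finite time}\label{sec:search}

This section is devoted to the following result.

\begin{proposition}\label{prop:exists}
Let $A$ be a rational $\nu\times\nu$ matrix with non negative entries and no zero column. If some device detects $\varphi$, then some device detects the property
\[
\text{there exists $m\in\N$ such that $\varphi(A^mX)$.}
\]
\end{proposition}

The objects of the given device carry a prime. The input will circulate through five reservoirs, and shrink so fast that infinitely many turns take a finite time. At each turn it loads and launches the given device. We first prescribe the path, and then we find a mass matrix for which this path is a motion.

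\subsection{The circulation}

Let $H=(\R^\nu)^5$. The blocks $\xi_j$ of $\xi\in H$ are indexed modulo $5$, and $E_j:\R^\nu\to H$ is the injection of block $j$. Define durations and times by
\[
(\delta_0,\dots,\delta_4)=(1,\tfrac12,\tfrac12,2T',1),\quad \delta_{j+5}=\delta_j/2,\qquad t_0=0,\quad t_{j+1}=t_j+\delta_j.
\]
The $t_j$ increase to a finite rational limit $t_\infty$, and $\theta_j=\delta_{j-1}/\delta_j$ has period $5$. Let $A_j=A$ if $j\equiv4$, and $A_j=I$ otherwise. Put $X_0=X$ and $X_{j+1}=A_jX_j$, so that $X_{5m+i}=A^mX$ for $0\le i\le4$.

Given a small $\sigma>0$, let $\xi(t)$ be affine on each $[t_j,t_{j+1}]$, with
\[
\xi(t_j)=\sigma^jE_jX_j.
\]
On that interval, only the blocks $j$ and $j+1$ can be non zero. The jump of $\dot\xi$ at $t_j$, $j\ge1$, is
\begin{equation}\label{jump}
[\dot\xi]=\frac{\sigma^{j-1}}{\delta_{j-1}}D_jX_{j-1},\qquad
D_j=E_{j-1}-\sigma(1+\theta_j)E_jA_{j-1}+\sigma^2\theta_jE_{j+1}A_jA_{j-1}.
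\end{equation}
The matrices $D_j$ have period $5$. Fix a rational symmetric positive definite $\nu\times\nu$ matrix $Q$ with strictly positive entries, for instance the identity plus the matrix of ones.

\begin{lemma}\label{lem:metric}
For $\sigma$ small enough, there is a unique symmetric matrix $G$ on $H$ with diagonal blocks $Q$ such that
\begin{equation}\label{system}
E_j^TGD_j=E_{j+1}^TGD_j=0\quad\text{for all } j.
\end{equation}
It is positive definite, and the three other blocks of each $GD_j$ have strictly positive entries.
\end{lemma}

\begin{proof}
The unknowns are the ten blocks $U_j=E_{j+1}^TGE_j$ and $W_j=E_{j+2}^TGE_j$. The equations are
\begin{align*}
U_{j-1}+\sigma^2\theta_jU_j^TA_jA_{j-1}&=\sigma(1+\theta_j)QA_{j-1},\\
W_{j-1}-\sigma(1+\theta_j)U_jA_{j-1}&=-\sigma^2\theta_jQA_jA_{j-1}.
\end{align*}
The linear operator on the left is the identity up to $O(\sigma)$. Hence there is a unique solution, and
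\begin{align*}
U_{j-1}&=\sigma(1+\theta_j)QA_{j-1}+O(\sigma^3),\\
W_{j-1}&=\sigma^2\bigl((1+\theta_j)(1+\theta_{j+1})-\theta_j\bigr)QA_jA_{j-1}+O(\sigma^4).
\end{align*}
In particular $G$ is positive definite for small $\sigma$. The leading terms have strictly positive entries, because the $A_j$ are non negative and have no zero column. The three remaining blocks of $GD_j$ are
\begin{gather*}
E_{j-1}^TGD_j=Q+O(\sigma^2),\qquad E_{j-2}^TGD_j=U_{j-2}^T+O(\sigma^3),\\
E_{j+2}^TGD_j=W_{j+2}^T+O(\sigma^3),
\end{gather*}
and the conclusion follows.
\end{proof}

We fix a rational $\sigma$ as in the lemma, such that moreover $2\sigma^5\|A\|<1$.

\subsection{The coupling}

For a small rational $\ve>0$, define
\[
B\xi=\ve\bigl(\sigma^{-1}L_0'\xi_1+\tfrac12\sigma^{-2}(L_0'+L_1')\xi_2\bigr).
\]
Observe that
\begin{equation}\label{Bpos}
(B\xi,0)\in K'\quad\text{whenever }\xi\ge0.
\end{equation}
We now modify $G$. Let
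\[
R_j=(G+B^TM'B)D_j\ \text{ if } j\equiv0,1,\qquad R_j=GD_j\ \text{ if } j\equiv2,3,4,
\]
and replace \eqref{system} by
\begin{equation}\label{system2}
E_j^TR_j=E_{j+1}^TR_j=0\quad\text{for all } j.
\end{equation}
This changes only the right hand side of the linear system for $G$, and by $O(\ve^2)$. Therefore, for small $\ve$, the solution $G$ is rational and positive definite, and the entries of the three other blocks of each $R_j$ are at least equal to some $c_0>0$ independent of $\ve$. We fix $\ve$ so small that, in addition,
\begin{equation}\label{small}
\text{the entries of each $M'BD_j$ lie in $[-c_0,c_0]$,}\qquad c\ve\le\sigma^3/2,
\end{equation}
where $c$ is the constant of \eqref{bounds} for the given device.

The new device has the variables $(\xi,w)$ and $z$, and the cone
\begin{equation}\label{cone}
K=\{(\xi,w,z):\ \xi\ge0,\ (w,z)\in K',\ \|w\|\le\|\xi_3\|\}.
\end{equation}
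The last constraint is linear, since $w\ge0$ and $\xi_3\ge0$. It acts as a lid which holds $w$ at $0$ while reservoir $3$ is empty. With the notation $y=w+B\xi$, which we keep for the rest of this section, the kinetic energy is
\[
\tfrac12\bigl(\dot\xi\cdot G\dot\xi+\dot y\cdot M'\dot y+\dot z^2\bigr).
\]
Thus the impulse at a jump of the velocity is, in the variables $(\xi,w,z)$,
\begin{equation}\label{R}
R=\bigl(G[\dot\xi]+B^TM'[\dot y],\ M'[\dot y],\ [\dot z]\bigr).
\end{equation}
Finally we put $L_0X=(E_0X,0)$, $L_1X=(\sigma E_1X,0)$ and $T=t_\infty$.

\subsection{The motion}

\begin{proof}[Proof of Proposition \ref{prop:exists}]
Let $z(0)\ge0$ and $\dot z(0)\ge0$. We take $\xi(t)$ as above, and we define $(y,z)$ by induction on $m$. On $[t_{5m},t_{5m+1}]$, let $y=B\xi$ and let $z$ continue affinely. On $[t_{5m+1},t_{5m+5}]$, let
\[
(y,z)(t)=\ve\sigma^{5m}\,(y^m,z^m)\bigl(2^m(t-t_{5m+1})\bigr).
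\]
Here $(y^m,z^m)$ is the run of the given device with input $A^mX$ whose data $z^m(0)$, $\dot z^m(0)$ make $z$ and $\dot z$ continuous at $t_{5m+1}$. These data are non negative.

\emph{The path is continuous and lies in $K$.} The times $t_{5m+1}$, $t_{5m+2}$, $t_{5m+3}$ correspond to the times $0$, $1/2$, $1$ of the run, which is affine on $[0,1]$. By the definition of $B$, we have $y=B\xi$ at the first two of them. Hence $w=0$ on $[t_{5m},t_{5m+2}]$.

On $[t_{5m+2},t_{5m+3}]$, both $w$ and $\xi_3$ are affine and start from $0$. They end respectively at $\ve\sigma^{5m}L_1'A^mX$ and $\sigma^{5m+3}A^mX$. So $(w,z)\in K'$, and $\|w\|\le\|\xi_3\|$ by \eqref{bounds} and \eqref{small}.

On $[t_{5m+3},t_{5m+5}]$ we have $B\xi=0$, so that $w=y$ and $(w,z)\in K'$. The midpoint of $[t_{5m+3},t_{5m+4}]$ corresponds to the time $1+T'$ of the run. Between $t_{5m+3}$ and this midpoint,
\[
\|w\|\le c\ve\sigma^{5m}\|A^mX\|\le\tfrac12\sigma^{5m+3}\|A^mX\|\le\|\xi_3\|,
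\]
and from there to $t_{5m+5}$ we have $w=y=0$. In particular the path is continuous at $t_{5m+5}$.

\emph{The impulses satisfy \eqref{impulse}.} Consider first a time $t_j$, $j\ge1$, with $j\equiv0$ or $1$. On both sides of $t_j$ we have $w=0$ and $y=B\xi$, and $\dot z$ does not jump. By \eqref{jump} and \eqref{R},
\[
R=(R_jX',\ M'BD_jX',\ 0),
\]
where $X'$ is a positive multiple of $X_{j-1}$. The matrix $R_j$ is non negative, and block $3$ is one of its three positive blocks. At any point $(\xi,w,z)$ of $K$, \eqref{small} and \eqref{cone} give
\[
|w\cdot M'BD_jX'|\le c_0\|w\|\,\|X'\|\le c_0\|\xi_3\|\,\|X'\|\le\xi\cdot R_jX'.
\]
Hence $R\in K^*$. Along our path, $w$ vanishes just after $t_j$ and $\xi$ lies in the blocks $j$ and $j+1$. The two orthogonality conditions thus follow from \eqref{system2}.

Any other impulse is of one of the two following kinds, or is a sum of both.

The first kind comes from the jump of $\dot\xi$ at $t_j$, with $j\equiv2,3,4$. It equals $(R_jX',0,0)$. It belongs to $K^*$, and it satisfies the orthogonality conditions by \eqref{system2}.

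The second kind comes from a jump of $(\dot y,\dot z)$ at a time in $[t_{5m+3},t_{5m+5})$. It equals $(B^T\eta,\eta,\eta_z)$, where $(\eta,\eta_z)\in K'^*$ is a positive multiple of an impulse of the run $(y^m,z^m)$. By \eqref{Bpos} we have $B^T\eta\ge0$, so this impulse belongs to $K^*$. On this interval $w=y$, and the blocks $1$ and $2$ of $\xi$, which carry $B^T\eta$, vanish. The orthogonality conditions therefore reduce to those of the run.

\emph{The accumulation time.} We have shown that the path is a motion on $[0,t_\infty)$. During the $m$-th turn, $\xi$, $y$ and their velocities are $O\bigl((2\sigma^5\|A\|)^m\bigr)$, and so they tend to $0$. The velocity $\dot z$ is non decreasing, and it is bounded because the energy is. We extend the path by $\xi=0$, $w=0$, and by an affine $z$ with no jump of $\dot z$. By Proposition \ref{prop:motion}, this is the run with input $X$. Thus we have constructed a device.

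Suppose that the run is clean. If $\varphi(A^mX)$ is false for all $m$, then by induction all the runs $(y^m,z^m)$ are clean, and $z\equiv0$. Otherwise, let $m$ be the first integer for which it is true. The run $(y^m,z^m)$ is clean, so $\dot z$ becomes strictly positive during the $m$-th turn, and it remains so.
\end{proof}

\section{The non existence of approximations}\label{sec:none}

\subsection{Arithmetical sets}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $S$ can be defined by a formula of the form
\begin{equation}\label{prenex}
\mathsf Q_1m_1\cdots\mathsf Q_Jm_J:\ F(x,m_1,\dots,m_J)>0,
\end{equation}
where each $\mathsf Q_i$ is $\exists$ or $\forall$. Indeed, the class of such formulas is stable under quantification. It is stable under negation and disjunction by the usual rules for moving quantifiers, together with the equivalences
\begin{align*}
F\le0&\iff\forall m:\ 1-mF>0,\\
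F>0\text{ or }F'>0&\iff\exists m\,\exists m':\ mF+m'F'>0.
\end{align*}

Let $X(x,m)$ be the vector of all the monomials in $(x,m_1,\dots,m_J)$ of degree at most $\deg F$. It is an input, and $\|X(x,m)\|\ge1$. We have $F=\lambda(X(x,m))$ for an integer linear form $\lambda$. By the binomial formula, the substitution $m_i\mapsto m_i+1$ acts on $X(x,m)$ through a non negative integer matrix $\mathcal A_i$ with unit diagonal. Define properties of inputs by
\[
\varphi_{J+1}(X):\ \lambda(X)>0,\qquad \varphi_i(X):\ \mathsf Q_im\ \varphi_{i+1}(\mathcal A_i^mX).
\]
Then $x\in S$ if and only if $\varphi_1(X(x,0))$ holds. A universal quantifier is an existential one between two negations. By Corollary \ref{cor:sign} and Propositions \ref{prop:not} and \ref{prop:exists}, some device detects $\varphi_1$. After two more negations, we may assume that it is of the form given by Proposition \ref{prop:not}. Its clean run with input $X(x,0)$ has polynomial data. For $t\ge T$ it satisfies $y=0$, with $z\ge1$ if $x\in S$ and $z=0$ otherwise.

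There remains to remove the mass matrix. A rational positive definite quadratic form is a combination of squares of rational linear forms with positive rational coefficients, and each coefficient is a sum of four rational squares. So there is a rational isometric embedding $\iota$ of the configuration space into a Euclidean space. It maps motions in $K$ to motions in $\iota K+(\operatorname{range}\iota)^\perp$, which is a rational polyhedral cone. A dilation of time replaces $T$ by $1$.
\end{proof}

\begin{remark}
A number $x\ge0$ is irrational if and only if there are no $m_1,m_2$ for which $((m_2+1)x-m_1)^2>0$ fails. Ten monomials, two searches and two negations are enough for this formula. With a real change of variables in place of $\iota$, we get a cone in $\R^{113}$ in which $u(1)$ is not a pointwise limit of continuous functions of the data.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:limits}]
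The limit of a convergent sequence $(c_k)$ exceeds $\gamma$ if and only if there exist a rational $\gamma'>\gamma$ and an index $k_0$ such that $c_k>\gamma'$ for all $k\ge k_0$. Take the cone associated to a set $S\subset\R_+$ by Theorem \ref{thm:main}, assume \eqref{tower}, and apply this remark $N$ times to the condition $|u(1)|^2>1/2$. In case (i), $S$ belongs to the Borel class $\boldsymbol\Sigma^0_{2N+1}$. In case (ii), $S\cap\N$ belongs to the class $\Sigma^0_{2N}$ of the arithmetical hierarchy. It suffices to find an arithmetical set $S$ which has neither property.

The arithmetical hierarchy is strict \cite[Chapter 14]{Ro}, so there is an arithmetical set $S''\subset\{1,2,\dots\}$ which is not $\Sigma^0_{2N}$. Let $J=2N+2$, and let $m\mapsto\langle m\rangle$ be a computable bijection from $\N^J$ onto $\{1,2,\dots\}$. Let $S'$ be the set of $x\in[0,1/3]$ such that
\[
\exists m_1\forall m_2\cdots\forall m_J:\ \lfloor4^{\langle m\rangle}x\rfloor\text{ is odd}.
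\]
It is arithmetical. Every $\boldsymbol\Sigma^0_J$ subset of the Cantor space can be written as $\bigcup_{m_1}\bigcap_{m_2}\cdots\bigcap_{m_J}O_m$, with clopen sets $O_m$. It is then the inverse image of $S'$ by the continuous function $\sum_m4^{-\langle m\rangle}1_{O_m}$. The Borel hierarchy is strict \cite[Theorem 22.4]{Ke}, so $S'$ is not $\boldsymbol\Sigma^0_{J-1}$. We take $S=S'\cup S''$.
\end{proof}

\subsection{Open sets of initial data}

We now add a funnel which sends an open set of data onto one given trajectory.

\begin{proof}[Proof of Theorem \ref{thm:open}]
Apply the proof of Theorem \ref{thm:main} to the set of irrational numbers, move the origin of time to the middle of the initial affine piece, and dilate time. We obtain a cone $K\subset\R^d$, a time $T$, and motions $u$ depending on $x\ge0$, with the following properties. For $|t|\le2$,
\[
u(t)=P+tV\in K,
\]
where $P\ne0$ and $V$ are continuous in $x$. For $t\ge T$, $u(t)$ is on the $z$ axis, so that $P\cdot u(t)=0$; moreover $|u(t)|\ge1$ if $x$ is irrational and $u(t)=0$ otherwise. We first make the construction for $x=0$.

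By Proposition \ref{prop:motion}, $P\cdot(P-u(t))$ is concave. It vanishes at $0$ and equals $|P|^2$ at $2T$, so it is at least $t|P|^2/(2T)$ in between. Also $|u(t)-P|\le t|V|$. Choose $e$ in the interior of $K$ with $|e|<|P|$ and $2T|e||V|<|P|^2$. Then $e'=e-P$ is not zero, and
\begin{equation}\label{exposed}
e'\cdot(u(t)-P)\ge0\quad\text{for }0\le t\le2T.
\end{equation}

For $h>0$, consider in $\R^{d+1}$
\[
Z=(P-V,h),\quad D=(V,-h),\quad\omega=(e',\,e'\cdot V/h),\quad D'=D-h\omega.
\]
We have $\omega\cdot D=0$ and $Z+D=(P,0)$. The projection of $D$ onto the hyperplane orthogonal to $D'$ has length $h|\omega||D|/|D'|$, which tends to infinity with $h$. Choose an orthonormal basis $f_1,\dots,f_d$ of this hyperplane in which the projection has equal positive coordinates. Fix $h$ so large that $f_i\cdot D>2T|V|$ and $h+e'\cdot V>0$. Define
\[
K_0=\{Y\in K\times\R_+:\ \omega\cdot(Y-Z)\ge0,\ f_i\cdot(Y-Z)\ge0\text{ for }1\le i\le d\}.
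\]
This set contains $Z$. By \eqref{exposed} and the choice of $h$, it also contains the points $(u(t),0)=Z+D+(u(t)-P,0)$ for $0\le t\le2T$. Next,
\[
Z-sD'=\bigl((1-sh)P-(1+s)V+she,\ h+s(h+e'\cdot V)\bigr).
\]
Choose $s_0>0$ such that $1+s_0<2(1-s_0h)$. For $0<s\le s_0$, the first component is interior to $K$, the second is strictly positive, and $\omega\cdot(-sD')>0$. So these points belong to $K_0$, and the only constraints active there are the $d$ orthogonal ones defined by the $f_i$.

Let $f=\sum f_i$. For small $\ve>0$, let $\Omega$ be a small neighborhood of the data
\[
(Z-s_0D'+\ve^2f,\ D'-\ve f).
\]
For data in $\Omega$, each coordinate $f_i\cdot(Y-Z)$ falls to $0$ before time $2\ve$, and no other wall is met meanwhile. The point then runs along the edge with velocity $\gamma D'$, where $\gamma$ is close to $1$. At $Z$ its velocity becomes $\gamma D$: the jump $\gamma h\omega$ is an inner normal, and it is orthogonal to $D$. At $(P,0)$, the floor changes the velocity into $\gamma(V,0)$. This happens at a time $t_*$ close to $s_0+1$. From then on, the motion is $(u(\gamma(t-t_*)),0)$, as long as $\gamma(t-t_*)\le2T$. If $\Omega$ is small enough, then at the time $t=s_0+1+3T/2$ we have $\gamma(t-t_*)\in[T,2T]$. This is the time of the theorem.

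For $x$ near $0$, keep $e$, $h$ and $s_0$, and define $e',Z,D,\omega,D'$ by the same formulas. Obtain the $f_i$ by projecting the previous ones orthogonally to $D'$ and orthonormalizing. The resulting polyhedra $K_x$ have continuous coefficients. The conditions imposed above are strict inequalities, so they persist, and after shrinking $\Omega$ the same description of the motion holds for all small $x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ae}]
The functions
\[
x\mapsto\frac1{|\Omega|}\int_\Omega\min\bigl(1,|U_k(K_x,u_0,v_0)|\bigr)\,du_0\,dv_0
\]
are continuous. If for each $x$ the $U_k$ converged almost everywhere to $u(T)$, these functions would converge pointwise to the indicator function of the irrational numbers. By Baire's theorem, a pointwise limit of continuous functions on an interval has a point of continuity, and we would have a contradiction.
\end{proof}

\section{The case of finitely many impacts}\label{sec:finite}

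A solution of \eqref{penalty} is a function with locally Lipschitz derivative which satisfies the equation almost everywhere. Its energy $|\dot u_k|^2+k\,r(u_k)^2$ has the derivative $-4\alpha\sqrt k\,(\dot u_k\cdot n(u_k))^2\le0$. Hence $|\dot u_k|\le|v_0|$ and $\ddot u_k=O(\sqrt k)$.

We need one estimate between the impacts, and one across an impact.

\begin{lemma}\label{lem:slide}
Let $\bar u$ be an affine path in $K$, and let $I$ be the set of the constraints which vanish identically along it. Let $c=1/\max|a_i|$. On any interval where
\[
|u_k-\bar u|\le c\min_{i\notin I}g_i(\bar u),
\]
the quantity $|\dot u_k-\dot{\bar u}|^2+k\,r(u_k)^2$ is non increasing.
\end{lemma}

\begin{proof}
Let $K_I$ be defined by the constraints in $I$. We have $|P_{K_I}u_k-\bar u|\le|u_k-\bar u|$, so $P_{K_I}u_k$ belongs to $K$ and equals $P_Ku_k$. Hence $\ddot u_k$ is a combination of the $a_i$, $i\in I$, and is orthogonal to $\dot{\bar u}$. Our quantity therefore has the same derivative as the energy.
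\end{proof}

Let $\phi$ solve $\ddot\phi+2\alpha\dot\phi+\phi=0$ with $\phi(0)=0$ and $\dot\phi(0)=1$. It is strictly positive for $t>0$, it decays exponentially together with $\dot\phi$, and $\dot\phi/\phi$ is bounded on $[1,\infty)$.

\begin{lemma}\label{lem:impact}
Let $K$ be a cone and $k=1$. Let $v\notin K$, $v_T=P_Kv$ and $v_N=v-v_T$. Then
\[
U(t)=tv_T+\phi(t)v_N
\]
solves the differential equation in \eqref{penalty}. There are constants $c,C>0$ such that every solution $W$ with $|W(0)|+|\dot W(0)-v|\le\eta$ satisfies
\[
|W-U|+|\dot W-\dot U|\le C\sqrt\eta\,e^{Ct}
\]
as long as the right hand side is at most $c$.
\end{lemma}

\begin{proof}
By Moreau's decomposition, $P_KU=tv_T$. Thus $r(U)=\phi|v_N|$ and $n(U)=v_N/|v_N|$ for $t>0$, and $U$ is a solution. The map $u\mapsto r(u)n(u)=u-P_Ku$ is a contraction, so that
\begin{equation}\label{normals}
|n(W)-n(U)|\le2\min\Bigl(1,\frac{|W-U|}{\phi|v_N|}\Bigr);
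\end{equation}
this also holds when $W\in K$. Moreover
\begin{equation}\label{acc}
|\ddot W-\ddot U|\le|W-U|+2\alpha|\dot W-\dot U|+2\alpha\bigl|(\dot U\cdot n(W))n(W)-(\dot U\cdot n(U))n(U)\bigr|.
\end{equation}

On $[0,1]$, let $e(t)=\max_{[0,t]}|\dot W-\dot U|$. There $\phi(t)/t$ is bounded from below, and $|W-U|\le\eta+te(t)$. For $\eta\le1$, \eqref{normals} and \eqref{acc} give
\[
|\ddot W-\ddot U|\le Ce(t)+C\sqrt{\eta/t}.
\]
Gronwall's lemma yields $e(1)\le C\sqrt\eta$.

For $t\ge1$, as long as $|W-U|\le c$ with $c$ small, we have $|P_KW-tv_T|\le c$, and the constraints which do not vanish at $v_T$ are inactive at $P_KW$. Hence $n(W)\cdot v_T=0$. We may then replace $\dot U$ by $\dot\phi v_N$ in the last term of \eqref{acc}. By \eqref{normals}, this term is at most $8\alpha|\dot\phi/\phi|\,|W-U|$. A second application of Gronwall's lemma concludes the proof.
\end{proof}

Near a point $u_*\in K$, the projection onto $K$ coincides with the projection onto $u_*+T_K(u_*)$. So Lemma \ref{lem:impact} applies near an impact at $u_*$ and time $t_*$, through the change of scale
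\begin{equation}\label{scale}
W(t)=\sqrt k\,\bigl(u_k(t_*+t/\sqrt k)-u_*\bigr).
\end{equation}

\begin{proposition}\label{prop:penalty}
For fixed $k$ and admissible data, problem \eqref{penalty} has a unique global solution. It depends continuously on the data and on the coefficients of $K$, uniformly on compact intervals of time.
\end{proposition}

\begin{proof}
The line $\bar u=u_0+tv_0$ is a solution as long as it stays in $K$. Suppose that another solution agrees with it up to a time $t_0$, and that $\bar u$ stays in $K$ a little longer. The difference is $o(t-t_0)$, so Lemma \ref{lem:slide} applies just after $t_0$ and shows that it vanishes there.

If the line leaves $K$ at a time $t_*$, Lemma \ref{lem:impact} with $\eta=0$ gives a unique continuation for a short time, and this continuation is outside $K$. Outside $K$ the equation has locally Lipschitz coefficients, and $n$ is the gradient of the convex function $r$. Therefore $\rho=r(u_k)$ satisfies $\ddot\rho+2\alpha\sqrt k\,\dot\rho+k\rho\ge0$, whence
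\[
\rho(t)\ge\dot\rho(t_*+0)\,\phi\bigl(\sqrt k(t-t_*)\bigr)/\sqrt k>0.
\]
The solution never returns to $K$, and so it is unique and global.

Now let the coefficients and the data converge. The projections converge locally uniformly. By the energy estimate, a subsequence of the solutions $u^j$ converges locally in $C^1$ to a path $u$. At the times when $u\notin K$, the forces converge to the force along $u$. At almost every time when $u\in K$, we have $\pm\dot u\in T_K(u)$, so that $\dot u$ is orthogonal to $N_K(u)$. The cluster points of the normals at $u^j$ lie in $N_K(u)$, and thus the forces tend to $0$ at these times. By dominated convergence $u$ solves \eqref{penalty}, and uniqueness gives the convergence of the whole sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $s_1<\dots<s_J$ be the times of impact in $[0,T]$, and put $s_{J+1}=T$. Call a quantity \emph{negligible} if it is $O(e^{-\gamma\sqrt k})$ for some $\gamma>0$. We prove by induction that
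\begin{equation}\label{induction}
|u_k(s_j)-u(s_j)|+|\dot u_k(s_j)-v(s_j-0)|\quad\text{is negligible}.
\end{equation}
For $j=1$ this is clear, since $u_k=u$ on $[0,s_1]$.

Assume \eqref{induction}, with $s_j<T$. Apply Lemma \ref{lem:impact} to the cone $T_K(u(s_j))$ and to the velocity $v(s_j-0)$, through \eqref{scale}. The number $\eta$ is negligible, and $v_T=v(s_j)$. Choose $\delta\in(0,s_{j+1}-s_j)$, independent of $k$, so small that $\sqrt\eta\,e^{C\delta\sqrt k}$ is negligible and that $u_k$ stays, on $[s_j,s_j+\delta]$, in the neighborhood where $K$ may be replaced by its tangent cone. On this interval,
\[
u_k(t)=u(t)+k^{-1/2}\phi\bigl(\sqrt k(t-s_j)\bigr)v_N
\]
up to an error which is negligible in $C^1$. In particular $u_k-u=O(k^{-1/2})$ there, and $u_k-u$ and $\dot u_k-\dot u$ are negligible at $s_j+\delta$.

On $[s_j+\delta,s_{j+1}]$ the motion $u$ is affine, and the constraints which do not vanish identically along it are bounded from below by a positive multiple of $s_{j+1}-t$. By Lemma \ref{lem:slide} and a continuation argument, $u_k-u$ and $\dot u_k-\dot u$ remain negligible up to a time whose distance to $s_{j+1}$ is negligible. Since $\ddot u_k=O(\sqrt k)$, they remain so up to $s_{j+1}$. This proves \eqref{induction} at the next step, and the theorem.
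\end{proof}

\begin{remark}
The polyhedra of Theorems \ref{thm:main} and \ref{thm:open} are special. Their dimension is large, their active constraints are not always linearly independent, and the construction uses exact hits at corners. We do not know the smallest dimension in which approximation is impossible, nor whether \eqref{penalty} converges for almost all data in almost every polyhedron.
\end{remark}

\end{document}
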